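\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\one{\mathbf{1}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Graphical sequences and their generating function]
{Graphical sequences and their generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of degree sequences of graphs on $n$ vertices is asymptotic
to $C4^n/n^{3/4}$, by a theorem of Balister, Donderwinkel, Groenland,
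Johnston and Scott. Starting from that theorem, Bassan, Donderwinkel and
Kolesnik evaluated $C$ in terms of Walkup's plane trees. We give a short,
elementary proof of both results at once, by deriving an exact generating
function from the Erd\H{o}s--Gallai conditions. The only limit theorem
that we need is dominated convergence for a series.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

In this work, we show that the known asymptotic relationship between
degree sequences and plane trees comes from an exact identity. The
identity is easier to prove than the asymptotics were, and it implies
them in a few lines.

Let $\cG_n$ be the number of {\it graphical} sequences
$d_1\ge\cdots\ge d_n$, meaning those that list the degrees of some simple
graph on $n$ vertices, and put $\cG_0=1$. Let
\begin{equation}\label{E_Tn}
\cT_n
=\frac1n\sum_{d|n}\binom{2d-1}{d}\phi(n/d)
=\frac1{2n}\sum_{d|n}\binom{2d}{d}\phi(n/d),
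\end{equation}
with $\phi$ the totient function. By Walkup \cite{Wal72}, $\cT_n$ counts
the rooted plane trees with $n$ edges, up to rotation about the root.

Our aim is a simple proof of the main theorem of Bassan, Donderwinkel and
Kolesnik \cite{BDK}.

\begin{thm}\label{T_main}
Let $\omega=\sum_{k\ge1}\cT_k/(k4^k)$. Then
\[
\lim_{n\to\infty}\frac{n^{3/4}}{4^{n-1}}\cG_n
=\frac{e^\omega}{\Gamma(1/4)}.
\]
\end{thm}

\subsection{Degree sequences, via generating functions}

The existing proof of Theorem~\ref{T_main} has two stages. First,
Balister, Donderwinkel, Groenland, Johnston and Scott \cite{BDGJS} show,
by a detailed study of integrated random walk bridges, that the limit
exists, and they express it through a hitting probability $\rho$. Separate
estimates are needed for the endpoint of the walk and for the parity of
the degree sum. Second, it is shown in \cite{BDK} that
$\rho=1-e^{-2\omega}$. This stage uses a limit law for the number of
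renewal times in a conditioned bridge \cite{DKa}, a theorem of Hawkes and
Jenkins \cite{HJ78} on infinitely divisible sequences, von Sterneck's
subset counting formula, and a chain of bijections.

We replace both stages with the following formula, which appears to be
new.

\begin{thm}\label{T_gf}
As formal power series,
\[
\sum_{n=0}^\infty\cG_nx^n
=\frac{F(x)}{4}\exp\left(\sum_{k=1}^\infty\frac{\cT_k}{k}x^k\right),
\]
where
\[
F(x)=(1-4x)^{-1/4}+(1-4x)^{1/4}
+\left(\frac{1+2x}{1-2x}\right)^{1/4}
+\left(\frac{1-2x}{1+2x}\right)^{1/4}.
\]
\end{thm}

In Theorem~\ref{T_main}, the exponent $3/4$ and the factor
$1/\Gamma(1/4)$ come from the first term of $F$, and $e^\omega$ is the
value of the exponential at $x=1/4$.

\subsection{Proof overview}

We encode degree sequences as lattice bridges, and let $B(x,q)$ count all
bridges by length and area. A sequence is graphical when its bridge
satisfies three conditions: the area never becomes negative, the total
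area is even, and the last step is of a prescribed kind.

To select the even areas, we only need the values $q=\pm1$. These are
exactly the values fixed by the symmetry $q\mapsto1/q$, which turns a
bridge upside down, and this symmetry resolves the other two conditions.
Cutting a bridge where its area is smallest shows that, at $q=\pm1$, the
bridges whose area never becomes negative are counted by
$e^{Z/2}B^{1/2}$, where $Z$ is the coefficient of $q^0$ in $\log B$. The
condition on the last step multiplies this by $(1+1/B)/2$. It remains to
find $B(x,\pm1)$ and $Z$, and we do so by evaluating one product at roots
of unity.

Beyond textbook facts, the proof relies only on the Erd\H{o}s--Gallai
theorem \cite{EG60}. No result of \cite{BDGJS} or \cite{BDK} is assumed.

\subsection{Integrated walks and score sequences}

Several of our ingredients have appeared before. The encoding in
Lemma~\ref{L_code} is that of \cite[Section~2]{BDGJS}, rewritten in
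Frobenius coordinates. Lemma~\ref{L_WH} is a form of the classical
identities of Sparre Andersen \cite{SA54} and Spitzer \cite{Spi56}, and we
prove it by the usual factorization of formal series; see Gessel
\cite{Ges80} and Bousquet-M\'elou \cite{BM01}. Applying such identities to
the symmetric areas of excursions is an idea of Sina\u{\i} \cite{Sin92},
developed by Vysotsky \cite{Vys14}; see also \cite{BDGJS,BB23}.

Lemma~\ref{L_counts}(2) and an equivalent form of
Proposition~\ref{P_key} are proved bijectively in \cite{BDK}. Our proofs
are shorter, but we keep the idea from \cite{BDK} of moving a bridge
vertically until its area vanishes. For tournament score sequences, an
exact formula with a similar exponential was proved by Claesson, Dukes,
Frankl\'in and Stef\'ansson \cite{CDFS23}; see also \cite{BDKb}, and
\cite{DKb} for an analogue for the simple random walk. Those formulas
count bridges of total area zero. Here the total area is free, and the
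new point is that the parity and endpoint conditions can nevertheless be
imposed exactly.

\subsection{Numerics}

As a check, $\cT_1,\ldots,\cT_6$ are $1,2,4,10,26,80$, and the two factors
in Theorem~\ref{T_gf} begin
\begin{gather*}
1+\tfrac12x^2+x^3+\tfrac{35}{8}x^4+\tfrac{27}{2}x^5
+\tfrac{829}{16}x^6+\cdots,\\
1+x+\tfrac32x^2+\tfrac52x^3+\tfrac{39}{8}x^4+\tfrac{83}{8}x^5
+\tfrac{403}{16}x^6+\cdots.
\end{gather*}
Their product has coefficients $1,1,2,4,11,31,102,\ldots$, in agreement
with the known values of $\cG_0,\ldots,\cG_6$ in \cite{OEIS}.

\section{The Wiener--Hopf method}\label{S_WH}

Consider an alphabet in which each letter has a {\it length} in
$\{1,2,\ldots\}$ and an {\it area} in $\Z$, with finitely many letters of
each length. The length and area of a word are the sums over its letters.
We count words with the weight $x^{\text{length}}q^{\text{area}}$, so that
generating functions lie in the ring $\Q[q,q^{-1}][[x]]$. Logarithms and
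roots of series with constant term $1$ are taken formally.

A word is {\it admissible} if all of its prefixes, including the word
itself, have non-negative area. Let $E(x,q)$ count the letters, so that
\[
B(x,q)=\frac1{1-E(x,q)}
\]
counts all words, and let $W(x,q)$ count the admissible words. The empty
word is included in both $B$ and $W$. Put
\[
Z(x)=[q^0]\log B(x,q).
\]

\begin{lemma}\label{L_WH}
If $E(x,q)=E(x,1/q)$, then
\[
W(x,\pm1)=e^{Z(x)/2}B(x,\pm1)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call a word {\it descending} if its area is strictly less than that of
every shorter prefix, and let $M(x,q)$ count these words, including the
empty one. Every word splits in exactly one way into a descending word
followed by an admissible word, namely after its shortest prefix of
minimum area. Hence $B=MW$, and
\[
\log B=\log M+\log W.
\]
A non-empty descending word has negative area, so $\log M$ contains only
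negative powers of $q$. Likewise, $\log W$ contains only non-negative
powers. Thus, if we write $\log B=\sum_{a\in\Z}Z_a(x)q^a$, then
\begin{equation}\label{E_logW}
\log W=\sum_{a\ge0}Z_a(x)q^a.
\end{equation}
By hypothesis $Z_a=Z_{-a}$. At $q=\pm1$ we also have $q^a=q^{-a}$, and so
$2\log W=Z+\log B$.
\end{proof}

\section{Admissible bridges}\label{S_bridges}

We write $[n]=\{1,\ldots,n\}$.

\begin{defn}
A {\it bridge} of length $n\ge0$ is a pair of subsets
$U=\{u_1<\cdots<u_h\}$ and $V=\{v_1<\cdots<v_h\}$ of $[n]$ of the same
size. Its {\it heights} are
\[
Y_j=|U\cap[j]|-|V\cap[j]|,\qquad 0\le j\le n,
\]
and its {\it area} is
\begin{equation}\label{E_area}
\sum_{j=1}^nY_j=\sum_{i=1}^h(v_i-u_i).
\end{equation}
It is an {\it excursion} if $n\ge1$ and $Y_j\ne0$ for all $0<j<n$.
\end{defn}

The heights start and end at $0$ and move by steps in $\{-1,0,1\}$. Hence
an excursion has either $Y\ge0$ throughout or $Y\le0$ throughout. Note
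that there are two excursions of length $1$, namely
$(\emptyset,\emptyset)$ and $(\{1\},\{1\})$.

Cutting a bridge at the zeros of $Y$ identifies bridges with words in the
alphabet of excursions, preserving length and area. From now on, the term
``admissible'' and the series $E$, $B$, $W$ and $Z$ refer to this alphabet.

\subsection{Relation to \texorpdfstring{$\cG_n$}{Gn}}

The Erd\H{o}s--Gallai theorem \cite{EG60} states that a sequence of
integers $n-1\ge d_1\ge\cdots\ge d_n\ge0$ is graphical if and only if its
sum is even and
\[
\delta_k=k(k-1)+\sum_{j>k}\min(d_j,k)-\sum_{j\le k}d_j
\]
is non-negative for all $1\le k\le n$. Note that $\delta_0=0$.

\begin{lemma}\label{L_code}
There are exactly $\cG_n$ admissible bridges $(U,V)$ of length $n$ with
even area and $n\notin V$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, consider a sequence of integers
$n-1\ge d_1\ge\cdots\ge d_n\ge0$, and put
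\[
d_i'=\#\{j:d_j\ge i\},\qquad h=\#\{i:d_i\ge i\}.
\]
Its Ferrers diagram is the disjoint union of $h$ hooks based on the
diagonal, with arms $d_i-i$ and legs $d_i'-i$. These are its Frobenius
coordinates. They determine the diagram, and they range over all pairs of
strictly decreasing sequences of equal length, with arms in
$\{0,\ldots,n-2\}$ and legs in $\{0,\ldots,n-1\}$. Therefore
\[
u_i=n-(d_i'-i),\qquad v_i=n-1-(d_i-i),\qquad 1\le i\le h,
\]
defines a bijection from such sequences to bridges of length $n$ with
$n\notin V$. The $i$th hook has $2n-u_i-v_i$ cells, so $\sum_jd_j$ has the
same parity as the area \eqref{E_area}.

If $k>h$, then $d_j\le k-1$ for all $j\ge k$, and so
$\delta_k-\delta_{k-1}=2(k-1-d_k)\ge0$. Hence only the conditions with
$k\le h$ matter. For such $k$, we have $d_1,\ldots,d_k\ge k$, so that
\[
\sum_{i\le k}d_i'=\sum_j\min(d_j,k)=k^2+\sum_{j>k}\min(d_j,k).
\]
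It follows that
\[
\delta_k=\sum_{i\le k}(d_i'-d_i-1)=\sum_{i\le k}(v_i-u_i),
\qquad k\le h.
\]

Each excursion contains equally many elements of $U$ and $V$, so $u_i$ and
$v_i$ belong to the same excursion. If $Y\ge0$ on it, then $Y_{v_i}\ge0$
gives $u_i\le v_i$. If $Y\le0$ on it, then $Y_{u_i}\le0$ gives
$v_i\le u_i$. Thus $\delta_k$ is monotone across each excursion and, by
\eqref{E_area}, its value at the end of an excursion is the area so far.
So all $\delta_k\ge0$ if and only if the bridge is admissible.
\end{proof}

\subsection{Calculating \texorpdfstring{$\cG_n$}{Gn}}

We need two facts about unrestricted bridges. The first is that
\begin{equation}\label{E_pm}
B(x,1)=(1-4x)^{-1/2},\qquad
B(x,-1)=\left(\frac{1+2x}{1-2x}\right)^{1/2}.
\end{equation}
The second is where plane trees enter.

\begin{prop}\label{P_key}
For all $n\ge1$, the coefficient of $x^n$ in $Z(x)$ is $2\cT_n/n$.
\end{prop}

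These are verified in Sections~\ref{S_comb} and~\ref{S_const}. We first
deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{T_gf}]
Let $D(x,q)$ count the excursions $(U,V)$ whose final time belongs to $V$.
The last step of such an excursion is not upwards, so its area is
non-negative. Appending it to a bridge therefore gives an admissible
bridge if and only if the original bridge was admissible. Hence $WD$
counts the admissible bridges whose final time belongs to $V$, and
Lemma~\ref{L_code} gives
\[
\sum_{n=0}^\infty\cG_nx^n
=\frac12\sum_{q=\pm1}W(x,q)\bigl(1-D(x,q)\bigr).
\]

Replacing $U$ and $V$ with their complements negates the heights, and
exchanges the excursions counted by $D$ with all the others. Thus
\[
E(x,q)=D(x,q)+D(x,1/q).
\]
In particular, Lemma~\ref{L_WH} applies. Moreover, at $q=\pm1$, we have
$1-D=1-E/2=(1+1/B)/2$. Altogether,
\[
\sum_{n=0}^\infty\cG_nx^n
=\frac{e^{Z(x)/2}}{4}\sum_{q=\pm1}
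\left(B(x,q)^{1/2}+B(x,q)^{-1/2}\right).
\]
Now substitute \eqref{E_pm} and Proposition~\ref{P_key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Write
\[
F(x/4)=\sum_{n=0}^\infty f_nx^n,\qquad
\exp\left(\sum_{k=1}^\infty\frac{\cT_k}{k4^k}x^k\right)
=\sum_{k=0}^\infty r_kx^k.
\]
By Theorem~\ref{T_gf},
\begin{equation}\label{E_conv}
\frac{n^{3/4}}{4^{n-1}}\cG_n=\sum_{k=0}^n r_k\,n^{3/4}f_{n-k}.
\end{equation}
For $a=\pm1/4$, the binomial series and Stirling's formula give
\[
[x^n](1-x)^{-a}=\frac{\Gamma(n+a)}{\Gamma(a)\,n!}
\sim\frac{n^{a-1}}{\Gamma(a)}.
\]
The last two terms of $F(x/4)$ are analytic in $|x|<2$, so their
coefficients decay exponentially. Hence $n^{3/4}f_n\to1/\Gamma(1/4)$, and
$|f_n|\le K(n+1)^{-3/4}$ for some constant $K$. Since
$n\le(k+1)(n-k+1)$, it follows that
\[
n^{3/4}|f_{n-k}|\le K(k+1),\qquad 0\le k\le n.
\]

By \eqref{E_Tn}, we have $\cT_k\le\frac1{2k}\binom{2k}{k}+2^k
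=O(4^k/k^{3/2})$. As $r_k\ge0$, letting $x\uparrow1$ in $\sum_kr_kx^k$ and
in its derivative shows that
\[
\sum_{k\ge0}r_k=e^\omega<\infty,\qquad
\sum_{k\ge0}kr_k=e^\omega\sum_{k\ge1}\frac{\cT_k}{4^k}<\infty.
\]
By dominated convergence, \eqref{E_conv} tends to $e^\omega/\Gamma(1/4)$.
\end{proof}

\section{Combinatorial lemmas}\label{S_comb}

Let $b_n(q)=[x^n]B(x,q)$ count the bridges of length $n$ by area. Choosing
$U$ and $V$ one element at a time, and using \eqref{E_area}, we see that
\begin{equation}\label{E_prod}
b_n(q)=[z^0]\prod_{j=1}^n(1+zq^{-j})(1+z^{-1}q^j).
\end{equation}

\begin{lemma}\label{L_root}
If $\zeta$ is a primitive $m$th root of unity and $d\ge0$, then
$b_{md}(\zeta)=\binom{2d}{d}$.
\end{lemma}

\begin{proof}
We have $\prod_{j=1}^m(1+z\zeta^{\pm j})=1-(-z)^m$. So, with $w=-(-z)^m$,
the product in \eqref{E_prod} is $(1+w)^d(1+w^{-1})^d$, whose constant
term is $\binom{2d}{d}$.
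\end{proof}

\begin{lemma}\label{L_counts}
The following hold.
\begin{enumerate}
\item The series $B(x,\pm1)$ are given by \eqref{E_pm}.
\item For $n\ge1$, exactly $2\cT_n$ bridges of length $n$ have area
divisible by $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{L_root}, $b_n(1)=\binom{2n}{n}$, which gives $B(x,1)$, and
$b_{2d}(-1)=\binom{2d}{d}$. At $q=-1$, the terms $j\le2d$ in
\eqref{E_prod} multiply to an even function of $z$, and the term $j=2d+1$
is $2-z-z^{-1}$. Hence $b_{2d+1}(-1)=2\binom{2d}{d}$, and so
$B(x,-1)=(1+2x)(1-4x^2)^{-1/2}$. This proves (1).

For each $d|n$, there are $\phi(n/d)$ roots of unity of order $n/d$.
Therefore the number of bridges in (2) is
\[
\frac1n\sum_{\zeta^n=1}b_n(\zeta)
=\frac1n\sum_{d|n}\phi(n/d)\binom{2d}{d}=2\cT_n.\qedhere
\]
\end{proof}

\section{The constant term}\label{S_const}

It only remains to identify $Z$, which we do by counting in two ways.

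\begin{proof}[Proof of Proposition~\ref{P_key}]
Since $\log B=\sum_{k\ge1}E^k/k$, the coefficient $[x^n]Z$ is the sum of
$1/\kappa$ over all bridges of length $n$ and area $0$. Here $\kappa$ is
the number of excursions, that is, the number of $j\in[n]$ with $Y_j=0$.

Identify $[n]$ with $\Z/n\Z$. A {\it loop} is a triple $(U,V,Y)$, where
$U,V\subseteq\Z/n\Z$ and $Y:\Z/n\Z\to\Z$ satisfy
\[
Y_j-Y_{j-1}=\one_{j\in U}-\one_{j\in V}\quad\text{for all }j,
\qquad\text{and}\qquad\sum_jY_j=0.
\]
The first condition says that $(U,V)$ is a bridge with heights $Y_j-Y_0$,
and the second then says that its area is $-nY_0$. So there are $2\cT_n$
loops, by Lemma~\ref{L_counts}(2), and the loops with $Y_0=0$ are the
bridges of area $0$.

For a loop, let $\kappa$ again be the number of zeros of $Y$. Then
$\kappa\ge1$, because $Y$ sums to $0$ and cannot change sign without
vanishing. Rotations of $\Z/n\Z$ permute the loops and preserve $\kappa$.
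Therefore
\[
2\cT_n
=\sum_{j\in\Z/n\Z}\;\sum_{\text{loops}}\frac{\one_{Y_j=0}}{\kappa}
=n\sum_{\text{loops}}\frac{\one_{Y_0=0}}{\kappa}
=n\,[x^n]Z(x).\qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{T_main} and~\ref{T_gf}.

\subsection{Relation to \texorpdfstring{$\rho$}{rho}}

Although we had no need for $\rho$, its value
\cite[Theorem~2]{BDK} can also be read off. Place each positive integer in
$U$ with probability $1/2$, and in $V$ with probability $1/2$, all
independently. The heights $Y_j$ then form a lazy simple random walk. By
definition, $\rho$ is the probability that, at its first return to $0$
with non-positive area, the area is exactly $0$.

Let $I(x)$ count the non-empty words of excursions that have area $0$, and
whose non-empty proper prefixes all have positive area. Then
$\rho=I(1/4)$. An admissible word of area $0$ splits uniquely into such
words. Hence, setting $q=0$ in \eqref{E_logW},
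\[
\frac1{1-I(x)}=W(x,0)=e^{Z(x)}.
\]
Thus $I(x)=1-e^{-Z(x)}$. Letting $x\uparrow1/4$, and using
Proposition~\ref{P_key}, we obtain $\rho=1-e^{-2\omega}$.

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\begin{thebibliography}{99}

\bibitem{BDGJS}
P.~Balister, S.~Donderwinkel, C.~Groenland, T.~Johnston, and A.~Scott,
\emph{Counting graphic sequences via integrated random walks},
Trans. Amer. Math. Soc. \textbf{378} (2025), no.~7, 4627--4669.

\bibitem{BDK}
M.~Bassan, S.~Donderwinkel, and B.~Kolesnik,
\emph{Graphical sequences and plane trees},
\href{https://arxiv.org/abs/2406.05110}{arXiv:2406.05110}.

\bibitem{BDKb}
M.~Bassan, S.~Donderwinkel, and B.~Kolesnik,
\emph{Tournament score sequences, Erd\H{o}s--Ginzburg--Ziv numbers, and
the L\'evy--Khintchine method},
\href{https://arxiv.org/abs/2407.01441}{arXiv:2407.01441}.

\bibitem{BB23}
Q.~Berger and L.~B\'ethencourt,
\emph{An application of Sparre Andersen's fluctuation theorem for
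exchangeable and sign-invariant random variables},
\href{https://arxiv.org/abs/2304.09031}{arXiv:2304.09031}.

\bibitem{BM01}
M.~Bousquet-M\'elou,
\emph{Walks on the slit plane: other approaches},
Adv. in Appl. Math. \textbf{27} (2001), 243--288.

\bibitem{CDFS23}
A.~Claesson, M.~Dukes, A.~F. Frankl\'in, and S.~\"O. Stef\'ansson,
\emph{Counting tournament score sequences},
Proc. Amer. Math. Soc. \textbf{151} (2023), 3691--3704.

\bibitem{DKa}
S.~Donderwinkel and B.~Kolesnik,
\emph{Tournaments and random walks},
\href{https://arxiv.org/abs/2403.12940}{arXiv:2403.12940}.

\bibitem{DKb}
S.~Donderwinkel and B.~Kolesnik,
\emph{Sina\u{\i} excursions: An analogue of Sparre Andersen's formula for
the area process of a random walk},
\href{https://arxiv.org/abs/2403.12941}{arXiv:2403.12941}.

\bibitem{EG60}
P.~Erd\H{o}s and T.~Gallai,
\emph{Gr\'afok el\H{o}\'irt foksz\'am\'u pontokkal},
Mat. Lapok \textbf{11} (1960), 264--274.

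\bibitem{Ges80}
I.~M. Gessel,
\emph{A factorization for formal Laurent series and lattice path
enumeration},
J. Combin. Theory Ser. A \textbf{28} (1980), 321--337.

\bibitem{HJ78}
J.~Hawkes and J.~D. Jenkins,
\emph{Infinitely divisible sequences},
Scand. Actuar. J. (1978), no.~2, 65--76.

\bibitem{OEIS}
OEIS Foundation,
\emph{The On-Line Encyclopedia of Integer Sequences}, entry
\href{https://oeis.org/A004251}{A004251}.

\bibitem{Sin92}
Ya.~G. Sina\u{\i},
\emph{Distribution of some functionals of the integral of a random walk},
Teoret. Mat. Fiz. \textbf{90} (1992), no.~3, 323--353.

\bibitem{SA54}
E.~Sparre~Andersen,
\emph{On the fluctuations of sums of random variables. II},
Math. Scand. \textbf{2} (1954), 195--223.

\bibitem{Spi56}
F.~Spitzer,
\emph{A combinatorial lemma and its application to probability theory},
Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{Vys14}
V.~Vysotsky,
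\emph{Positivity of integrated random walks},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), no.~1,
195--213.

\bibitem{Wal72}
D.~W. Walkup,
\emph{The number of plane trees},
Mathematika \textbf{19} (1972), 200--204.

\end{thebibliography}

\end{document}
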